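\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{problema}{Problem}
\numberwithin{equation}{section}

\newcommand{\mbs}{\mathbb S}
\newcommand{\mbd}{\mathbb D}
\newcommand{\mbr}{\mathbb R}
\newcommand{\pao}{\partial\Omega}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent{\it #1}\par\nobreak\smallskip}

\begin{document}

\title[Jordan curves whose parametrizations all extend]{The Jordan curves whose parametrizations all extend to Sobolev homeomorphisms}
\author{Claude}
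\date{Autonomous unpublished manuscript}

\begin{abstract}
For $1<p<2$, we characterize the Jordan curves whose parametrizations all extend to $W^{1,p}$-homeomorphisms of the sphere: they are the curves that carry a majorizing measure for the inner distance. This settles the remaining range in a problem of Koskela and Xu. We also solve the weak-type version of the problem for $1<p\le2$. In particular, there is a Jordan curve of positive area for which the extensions can always be chosen with derivative in weak $L^2$, and this is optimal.
\end{abstract}
\maketitle

\section{Introduction}

A parametrization of a Jordan curve $\Gamma\subset\mbs^2$ is a homeomorphism of the unit circle $\mbs\subset\mbs^2$ onto $\Gamma$. The Jordan--Sch\"onflies theorem extends it to a self-homeomorphism of $\mbs^2$, but gives no control of derivatives. Koskela and Xu \cite{KX} posed the following problem.

\begin{problema}\label{prob}
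Given $1\le p\le\infty$, determine the Jordan curves whose parametrizations all have homeomorphic extensions in $W^{1,p}(\mbs^2,\mbs^2)$.
\end{problema}

They observed that no curve qualifies when $p\ge2$, and they constructed a curve of positive area that qualifies for every $p<2$. Our first theorem takes this to the endpoint. We write $|E|$ for Lebesgue measure and
\[
\|Dh\|_{p,\infty}^p=\sup_{\lambda>0}\lambda^p\,|\{|Dh|>\lambda\}|.
\]

\begin{theorem}\label{area}
There are a Jordan curve in $\mbs^2$, all of whose subarcs have positive area, and a constant $M$ such that every parametrization of the curve has a homeomorphic extension $h\in W^{1,1}(\mbs^2,\mbs^2)$ with $\|Dh\|_{2,\infty}\le M$.

On the other hand, no homeomorphism $h\in W^{1,1}(\mbs^2,\mbs^2)$ with $|h(\mbs)|>0$ satisfies $|\{|Dh|>\lambda\}|=o(\lambda^{-2})$ as $\lambda\to\infty$.
\end{theorem}

The same weak-type bound is known for harmonic extensions of self-homeomorphisms of the circle \cite{IMS}. The second assertion is a quick consequence of \cite{KKM}.

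Theorem \ref{area} comes out of a full solution of Problem \ref{prob} and of its weak-type version. For a Jordan domain $\Omega$, the \emph{inner distance} $d_\Omega(\xi,\eta)\in[0,\infty]$ is the infimum of the lengths of the curves that join $\xi$ to $\eta$ in $\overline\Omega$. We work in two settings at once.
\begin{itemize}
\item In the \emph{spherical setting}, $\Gamma\subset\mbs^2$ has complementary components $\Omega_1,\Omega_2$, we put $d=\max\{d_{\Omega_1},d_{\Omega_2}\}$, and an \emph{extension} is a self-homeomorphism of $\mbs^2$.
\item In the \emph{planar setting}, $\Gamma$ bounds a bounded domain $\Omega\subset\mbr^2$, we put $d=d_\Omega$, and an \emph{extension} is a homeomorphism of the closed unit disk $\overline\mbd$ onto $\overline\Omega$.
\end{itemize}
Let $\Delta\in(0,\infty]$ be the diameter of $(\Gamma,d)$ and let $B(\xi,t)=\{\eta\in\Gamma:d(\xi,\eta)\le t\}$. The following is our main result.

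\begin{theorem}\label{main}
Let $1<p<2$. In either setting, the following are equivalent.
\begin{enumerate}[\rm(i)]
\item Every parametrization of $\Gamma$ has an extension in $W^{1,p}$.
\item There is a constant $M$ such that every parametrization of $\Gamma$ has an extension with $W^{1,p}$-norm at most $M$.
\item There is a Borel probability measure $\nu$ on $\Gamma$ such that
\begin{equation}\label{mm}
\sup_{\xi\in\Gamma}\int_0^\Delta\left(\frac{t}{\nu(B(\xi,t))}\right)^{p-1}dt<\infty .
\end{equation}
\end{enumerate}
\end{theorem}

For $p=1$, Koskela, Li, Zhou and Zhu \cite{KLZZ} recently showed that the right condition is finiteness of the inner diameter. Problem \ref{prob} is therefore answered for every $p$. Condition \eqref{mm} involves only the metric space $(\Gamma,d)$, and not the order of the points along the curve. It has the form of the majorizing measure conditions of Fernique and Talagrand for bounded stochastic processes; see \cite{Tal}.

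The weak-type criteria are more explicit. Let $N(t)$ be the least number of balls $B(\xi,t)$, $\xi\in\Gamma$, that cover $\Gamma$, and let $p'=p/(p-1)$.

\begin{theorem}\label{weak}
Let $1<p\le2$. In either setting, every parametrization of $\Gamma$ has an extension $h\in W^{1,1}$ with $\|Dh\|_{p,\infty}<\infty$ if and only if
\begin{align}
\sup_{0<t<1}t^{p'}N(t)&<\infty\qquad\text{when }p<2,\label{cov}\\
\sup\sum_j d(\xi_j,\xi_{j+1})^2&<\infty\qquad\text{when }p=2.\label{quad}
\end{align}
The last supremum is over all finite cyclically ordered sequences in $\Gamma$. When the condition holds, $\|Dh\|_{p,\infty}$ can be bounded independently of the parametrization.
\end{theorem}

This identifies the critical exponent of an arbitrary curve in terms of its inner Minkowski dimension $\dim_I\Gamma=\limsup_{t\to0}\log N(t)/\log(1/t)$.

\begin{corollary}\label{dim}
Let $1<p<2$. The conditions of Theorem \ref{main} hold if $\dim_I\Gamma<p'$ and fail if $\dim_I\Gamma>p'$. They hold for all $1<p<2$ if and only if $\dim_I\Gamma\le2$.
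\end{corollary}

Koskela and Xu also considered domains whose hyperbolic distance satisfies $\rho_\Omega(z,z_0)\le C\dist(z,\pao)^{-\alpha}$. They obtained $W^{1,p}$-extensions for $p<2-\alpha$ and gave a counterexample for $p=2-\alpha$ \cite[Theorem 1.3]{KX}. Our criteria give two positive results at this exponent.

\begin{theorem}\label{hyp}
Let $\Omega\subset\mbr^2$ be a Jordan domain, $z_0\in\Omega$ and $0<\alpha<1$. Suppose that $\rho_\Omega(z,z_0)\le\kappa(\dist(z,\pao))$ in $\Omega$, where $\kappa:(0,\infty)\to(0,\infty)$ is continuous and non-increasing.
\begin{enumerate}[\rm(a)]
\item If $\int_0^1\kappa(r)^{1/\alpha}\,dr<\infty$, then every parametrization of $\pao$ has an extension in $W^{1,2-\alpha}(\mbd,\Omega)$.
\item If $\kappa(r)=Cr^{-\alpha}$, then every parametrization of $\pao$ has an extension $h\in W^{1,1}(\mbd,\Omega)$ with $\|Dh\|_{2-\alpha,\infty}<\infty$.
\end{enumerate}
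\end{theorem}

If $\kappa(r)=Cr^{-\alpha}\log^{-\beta}(1/r)$ for small $r$, then (a) asks for $\beta>\alpha$, whereas \cite[Lemma 4.1]{KX} asks for $\beta>2$. We do not address the optimality of this logarithmic exponent.

Earlier work on the range $1<p<2$ gave sufficient conditions. All parametrizations extend for convex domains \cite{Ver}, domains with rectifiable boundary \cite{KO21}, John domains \cite{KKO}, and domains with suitably integrable hyperbolic distance \cite{BJKXZ,Zhou}. The last two papers proceed by bounding the sums in \eqref{quad}, so Theorem \ref{weak} improves their conclusions to weak $L^2$. For a \emph{single} parametrization, Koski, Onninen and Xu \cite{KOX} characterized $W^{1,p}$-extendability by an internal Douglas condition. Their theorem is our starting point. Since we need pointwise bounds for the derivative, we reprove it from a variant of the dyadic construction of Koski and Onninen \cite{KO23}.

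The main new step is a two-sided comparison between the Douglas integral and the integrals in \eqref{mm}. It rests on planarity: a Jordan curve can pass between the cells of a Voronoi partition for the inner distance only a few times. The measure $\nu$ is then found by a minimax argument that goes back to Fernique; see \cite{Tal}. The curve in Theorem \ref{area} is obtained from Knopp's classical construction \cite{Knopp}.

Section \ref{s2} contains the preliminaries. Theorem \ref{main} is proved in Section \ref{s3}, Theorem \ref{weak} and Corollary \ref{dim} in Section \ref{s4}, Theorem \ref{hyp} in Section \ref{s5}, and Theorem \ref{area} in Section \ref{s6}.

\section{Preliminaries}\label{s2}

We identify $\mbs$ with $\mbr/\mathbb Z$, so that $|\mbs|=1$ and $|x-x'|\le1/2$ on $\mbs$. Points of $\overline\mbd$ are written as $\langle x,y\rangle=(1-y)e^{2\pi ix}$ with $0\le y\le1$. Implicit constants depend only on $p$ in the planar setting, and on $p$ and $\Gamma$ in the spherical one. Topological terms refer to the usual topology. By the Arzel\`a--Ascoli theorem, $d_\Omega(\xi,\eta)$ is attained by a curve whenever it is finite, and $d$ is lower semicontinuous on $\Gamma\times\Gamma$. Clearly $d$ satisfies the triangle inequality.

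Stereographic projection from a point of one component of $\mbs^2\setminus\Gamma$ is bi-Lipschitz on the closure of the other. Moreover, a continuous map of $\mbs^2$ that is in $W^{1,p}$ on both hemispheres is in $W^{1,p}$ on $\mbs^2$. An extension in the spherical setting is thus the same as a pair of extensions in the planar setting, one for each component.

We use three known theorems.

\begin{theorema}[{Gehring--Hayman \cite{GH}; see \cite[Theorem 4.20]{Pom}}]\label{GH}
In a bounded simply connected planar domain, the hyperbolic geodesic between two points is at most $C_0$ times as long as any curve that joins them in the domain. Here length is Euclidean and $C_0$ is absolute.
\end{theorema}

\begin{theorema}[Kovalev \cite{Kov}]\label{Kov}
Every $L$-Lipschitz embedding of the unit circle into $\mbr^2$ extends to a $CL$-Lipschitz homeomorphism of $\mbr^2$, where $C$ is absolute.
\end{theorema}

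\begin{theorema}[Kauhanen--Koskela--Mal\'y \cite{KKM}]\label{KKM}
A sense-preserving Sobolev homeomorphism $h$ between planar domains with $\lim_{\epsilon\to0+}\epsilon\int|Dh|^{2-\epsilon}=0$ maps sets of area zero to sets of area zero.
\end{theorema}

Our curves may touch the boundary, so we need the following form of Theorem \ref{GH}.

\begin{lemma}\label{GH2}
Let $\Omega\subset\mbr^2$ be a Jordan domain. The hyperbolic geodesic with distinct endpoints $\xi,\eta\in\overline\Omega$ has length at most $C_0d_\Omega(\xi,\eta)$.
\end{lemma}

\begin{proof}
Let $\gamma\subset\overline\Omega$ join $\xi$ to $\eta$ and have length $\ell$. Suppose first that $\xi,\eta\in\Omega$, and take Jordan domains $G_k\supset\overline\Omega$ that decrease to $\overline\Omega$. By Carath\'eodory's kernel theorem, the normalized Riemann maps of $G_k$ and their inverses converge locally uniformly to those of $\Omega$. Hence the geodesics from $\xi$ to $\eta$ in $G_k$ converge to the one in $\Omega$. Their lengths are at most $C_0\ell$ by Theorem \ref{GH}.

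In general, let $f:\overline\mbd\to\overline\Omega$ be the homeomorphic extension of a Riemann map. If $\xi=f(\zeta)\in\pao$, the length--area inequality gives $r_j\to0$ such that the lengths of the arcs $f(\overline\mbd\cap\{|z-\zeta|=r_j\})$ tend to zero. These arcs meet $\gamma$ for large $j$. Arguing likewise at $\eta$, we find $\xi_j,\eta_j\in\Omega$ that tend to $\xi,\eta$ and satisfy $d_\Omega(\xi_j,\eta_j)\le\ell+o(1)$. The first case and the lower semicontinuity of length finish the proof.
\end{proof}

Fix $\theta\in\mbs$. The \emph{dyadic arcs} of generation $n\ge2$ are $[\theta+j2^{-n},\theta+(j+1)2^{-n}]$. Each has two children, and we regard the four arcs of generation $2$ as the children of $\mbs$. For a dyadic arc $I=[a,b]$, put
\[
C_I=\{\langle x,y\rangle:x\in I,\ y^2\le(x-a)(b-x)\},
\]
and let $\sigma_I\subset C_I$ be the arc on which equality holds. Put $C_\mbs=\overline\mbd$. For $I$ dyadic or $I=\mbs$, let $U_I$ be the closure of $C_I\setminus\bigcup_JC_J$, where $J$ runs over the children of $I$. The sets $U_I$ form a locally finite tiling of $\mbd$, and $|C_I|\lesssim|I|^2$. For a parametrization $\varphi$ we write $d_\varphi(I)=d(\varphi(a),\varphi(b))$.

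The next lemma is a pointwise version of \cite[Theorem 3.1]{KO23}. Theorems \ref{GH} and \ref{Kov} play the same roles as in \cite{KOX}.

\begin{lemma}\label{ext}
In the planar setting, suppose that $d_\varphi(J)<\infty$ for all dyadic arcs $J$. Then $\varphi$ has an extension $h$, locally Lipschitz in $\mbd$, such that for every $I$
\[
|Dh|\lesssim\frac{L(I)}{|I|}\quad\text{a.e. in }U_I,\qquad\text{where }L(I)=\sum_{J\text{ child of }I}d_\varphi(J).
\]
\end{lemma}

\begin{proof}
Let $\gamma_I$ be the hyperbolic geodesic between the endpoints of $\varphi(I)$. By Lemma \ref{GH2}, its length is at most $C_0d_\varphi(I)\le C_0L(I)$. Pulling back by the Riemann map, which is a homeomorphism of the closures, we see that these geodesics are pairwise disjoint in $\Omega$, and that the diameter of the region bounded by $\gamma_I\cup\varphi(I)$ tends to zero with $|I|$. They therefore cut $\Omega$ into one ideal quadrilateral and countably many ideal triangles, arranged in the same way as the sets $U_I$. Denote the closures of these Jordan domains by $U_I^*$.

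Put $h=\varphi$ on $\mbs$, and let $h$ map $\sigma_I$ onto $\gamma_I$ at constant speed \emph{with respect to the coordinate $x$}. For a dyadic arc $I=[a,b]$, the map
\[
\Phi_I\langle x,y\rangle=\left(\frac{x-a}{|I|},\frac{y^2}{|I|^2}\right)
\]
is a $C/|I|$-Lipschitz homeomorphism of $U_I$ onto the fixed region $U$ in the $(u,v)$-plane bounded by arcs of the parabolas
\[
v=u(1-u),\qquad v=u(\tfrac12-u),\qquad v=(u-\tfrac12)(1-u).
\]
These arcs meet at non-zero angles, so $U$ is bi-Lipschitz equivalent to $\overline\mbd$. The homeomorphism $h\circ\Phi_I^{-1}:\partial U\to\partial U^*_I$ is $CL(I)$-Lipschitz. By Theorem \ref{Kov}, it extends to a $CL(I)$-Lipschitz homeomorphism of $U$ onto $U_I^*$. Composition with $\Phi_I$ defines $h$ on $U_I$ with the required bound. For $U_\mbs$ we argue in the same way with the Lipschitz homeomorphism $\langle x,y\rangle\mapsto\langle x,y^2\rangle$, that is, $z\mapsto z(2-|z|)$, which turns the four cusps into corners.

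The resulting map $h:\overline\mbd\to\overline\Omega$ is bijective. For each $n$, the closed disk is the union of finitely many sets $U_I$, on which $h$ is continuous, and of the closed sets $C_I$ of generation $n$, on which the oscillation of $h$ tends uniformly to zero as $n\to\infty$. Hence $h$ is continuous, and so it is a homeomorphism.
\end{proof}

Conversely, let $h\in W^{1,1}$ be an extension of $\varphi$ and put $g(x,y)=|Dh\langle x,y\rangle|$. In the spherical setting, let $g$ be the sum of the two such functions. Since $h$ is absolutely continuous on almost every radius and on almost every circle about the origin,
\begin{equation}\label{trace}
d(\varphi(x),\varphi(x'))\lesssim\int_0^sg(x,y)\,dy+\int_x^{x'}g(u,s)\,du+\int_0^sg(x',y)\,dy
\end{equation}
whenever each of $x<x'$ and $s\in(0,1/2)$ lies outside a fixed null set.

For a Borel map $\varphi:\mbs\to\Gamma$, define the internal Douglas integral
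\[
\cE(\varphi)=\int_\mbs\int_\mbs\frac{d(\varphi(x),\varphi(x'))^p}{|x-x'|^p}\,dx\,dx'.
\]
The following is the theorem of Koski, Onninen and Xu \cite[Theorem 1.1]{KOX} in quantitative form.

\begin{lemma}\label{douglas}
Let $1<p<\infty$ and let $\varphi$ be a parametrization. Then $\inf_h\int|Dh|^p\approx\cE(\varphi)$, where $h$ runs over the $W^{1,p}$-extensions of $\varphi$ and $\inf\emptyset=\infty$.
\end{lemma}

\begin{proof}
Let $\omega(s)$ be the $L^p(\mbs)$-norm of $x\mapsto d(\varphi(x),\varphi(x+s))$, so that $\cE(\varphi)=2\int_0^{1/2}\omega(s)^ps^{-p}\,ds$. Given $h$, put $H(y)=\|g(\cdot,y)\|_{L^p(\mbs)}$. By \eqref{trace} with $x'=x+s$, we have $\omega(s)\lesssim\int_0^sH+sH(s)$ for a.e.\ $s$. As in the classical trace theorem, Hardy's inequality gives $\cE(\varphi)\lesssim\int_0^{1/2}H^p\lesssim\int|Dh|^p$.

For the other direction, averaging $\omega(s)\le\omega(u)+\omega(s-u)$ over $u$ gives $\omega(s)^p\lesssim s^{-1}\int_{s/4}^{3s/4}\omega^p$. The mean over $\theta$ of the dyadic sum $\sum_J|J|^{2-p}d_\varphi(J)^p$ is therefore
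\[
\sum_{n\ge2}2^{n(p-1)}\omega(2^{-n})^p\lesssim\cE(\varphi).
\]
Choose $\theta$ for which the sum is at most its mean, and apply Lemma \ref{ext}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

In this section $1<p<2$. We start with the lemma that encodes planarity. Its last step is the familiar bound for Davenport--Schinzel sequences of order two \cite{DS}. Arcs are called \emph{non-overlapping} if their interiors are disjoint.

\begin{lemma}\label{count}
Let $X\subset\Gamma$ be covered by the balls $B(c_1,r),\dots,B(c_n,r)$. Suppose that $m$ non-overlapping subarcs of $\Gamma$ have endpoints $\xi_j,\eta_j\in X$ with $d(\xi_j,\eta_j)>2r$. Then $m\le4n$.
\end{lemma}

\begin{proof}
We prove that $m\le2n$ when $d=d_\Omega$ for one complementary component $\Omega$. The spherical case follows by applying this to both components.

Label each $\xi\in X$ by the least index $a$ that minimizes $d(\xi,c_a)$. We claim that four cyclically ordered points cannot have labels $a,b,a,b$ with $a\ne b$. Otherwise, join each of them to its center by a shortest curve in $\overline\Omega$. As $\overline\Omega$ is a closed topological disk, the path from the first point through $c_a$ to the third meets the path from the second through $c_b$ to the fourth. So there are $\xi$ with label $a$ and $\eta$ with label $b$ whose shortest curves meet. Exchanging the parts after a common point gives
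\[
d(\xi,c_b)+d(\eta,c_a)\le d(\xi,c_a)+d(\eta,c_b).
\]
But $d(\xi,c_a)\le d(\xi,c_b)$ and $d(\eta,c_b)\le d(\eta,c_a)$, and one of these inequalities is strict by the choice of the least index. This proves the claim.

List the endpoints as $\xi_1,\eta_1,\dots,\xi_m,\eta_m$ in their order along $\Gamma$. The labels of $\xi_j$ and $\eta_j$ differ, because $d(\xi_j,\eta_j)>2r$. By the claim, either $\xi_j$ is the last entry with its label, or $\eta_j$ is the first entry with its label. Each alternative occurs for at most $n$ values of $j$.
\end{proof}

For a Borel map $\varphi:\mbs\to\Gamma$, let $\mu_\varphi$ be the image of Lebesgue measure. The measures that arise from parametrizations are exactly the non-atomic probability measures with support $\Gamma$. Put
\[
e(s,t)=|\{x\in\mbs:d(\varphi(x),\varphi(x+s))>t\}|,
\]
so that
\begin{equation}\label{layer}
\cE(\varphi)=2p\int_0^\Delta t^{p-1}\int_0^{1/2}e(s,t)\,\frac{ds}{s^p}\,dt .
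\end{equation}
If $\varphi$ is a parametrization and the Borel set $X$ is covered by $n$ balls of radius $r$, then
\begin{equation}\label{est}
e(s,2r)\le2\mu_\varphi(\Gamma\setminus X)+8ns,\qquad0<s\le1/2 .
\end{equation}
Indeed, let $E$ be the set of those $x$ for which $\varphi(x)$ and $\varphi(x+s)$ lie in $X$ and are more than $2r$ apart. Lemma \ref{count} gives $\sum_{0\le j<\lfloor1/s\rfloor}\chi_E(x+js)\le4n$ for every $x$, and integration yields $|E|\le8ns$.

For a probability measure $\nu$ on $\Gamma$, write
\[
\cP_\nu(\xi)=\int_0^\Delta t^{p-1}\nu(B(\xi,t))^{1-p}\,dt .
\]
The next two lemmas compare this potential with the Douglas integral.

\begin{lemma}\label{lower}
If $\varphi:\mbs\to\Gamma$ is a Borel map and $\mu=\mu_\varphi$, then $\int\cP_\mu\,d\mu\le\cE(\varphi)+\Delta^p$.
\end{lemma}

\begin{proof}
Fix $x$ and $t$, and put $v=\mu(B(\varphi(x),t))$. The set $Y$ of those $x'$ with $d(\varphi(x),\varphi(x'))>t$ has measure $1-v$. By rearrangement,
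\[
\int_Y\frac{dx'}{|x-x'|^p}\ge2\int_{v/2}^{1/2}\frac{ds}{s^p}\ge v^{1-p}-1 .
\]
Multiply by $pt^{p-1}$ and integrate over $t\in(0,\Delta)$ and $x\in\mbs$.
\end{proof}

\begin{lemma}\label{upper}
For every parametrization $\varphi$ and every probability measure $\nu$ on $\Gamma$,
\[
\cE(\varphi)\lesssim\int\cP_\nu\,d\mu_\varphi+\int\cP_\nu\,d\nu .
\]
\end{lemma}

\begin{proof}
Fix $t>0$ and put $v(\xi)=\nu(B(\xi,t))$ and $X_k=\{v>2^{-k}\}$ for $k\ge1$. Choose $S_1\subset S_2\subset\cdots$ so that $S_k$ is a maximal subset of $X_k$ with mutual distances greater than $4t$. Each $S_k$ is finite, since the balls $B(c,t)$, $c\in S_k$, are disjoint and have mass greater than $2^{-k}$. The balls $B(c,4t)$, $c\in S_k$, cover $X_k$. We use \eqref{est} with $X=X_k$ for $2^{-k-1}<s\le2^{-k}$. With $S=\bigcup_kS_k$, this gives
\begin{align}
\int_0^{1/2}e(s,8t)\,\frac{ds}{s^p}
&\lesssim\sum_{k\ge1}2^{k(p-1)}\mu_\varphi(\{v\le2^{-k}\})+\sum_{k\ge1}2^{-k(2-p)}\#S_k\notag\\
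&\lesssim\int v^{1-p}\,d\mu_\varphi+\sum_{c\in S}v(c)^{2-p}.\label{onescale}
\end{align}
We summed two geometric series, using $p>1$ in the first and $p<2$ in the second.

The measure $\nu$ need not be doubling, so we estimate the last sum by a ball-growing argument. Let $R=4^{1/(2-p)}$. For $c\in S$ and $j\ge0$, put $B_j=B(c,(2-2^{-j})t)$. Since $\nu(B_0)=v(c)>0$ and $\nu$ is finite, there is a least $j$ with $\nu(B_{j+1})\le R\nu(B_j)$. For this $j$ we have $\nu(B_j)\ge R^jv(c)$. Moreover, $B(\xi,2^{-j-1}t)\subset B_{j+1}$ for all $\xi\in B_j$. Hence
\[
\int_{B(c,2t)}\nu(B(\xi,2^{-j-1}t))^{1-p}\,d\nu(\xi)\ge R^{1-p}\nu(B_j)^{2-p}\ge R^{1-p}4^jv(c)^{2-p}.
\]
The balls $B(c,2t)$, $c\in S$, are disjoint. Therefore
\begin{equation}\label{grow}
\sum_{c\in S}v(c)^{2-p}\lesssim\sum_{j\ge0}4^{-j}\int_\Gamma\nu(B(\xi,2^{-j-1}t))^{1-p}\,d\nu(\xi).
\end{equation}
Insert \eqref{grow} into \eqref{onescale}, multiply by $t^{p-1}$ and integrate over $(0,\Delta)$. By \eqref{layer} and changes of variable in $t$,
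\[
\cE(\varphi)\lesssim\int\cP_\nu\,d\mu_\varphi+\sum_{j\ge0}4^{-j}2^{(j+1)p}\int\cP_\nu\,d\nu .
\]
The series converges because $p<2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $A=\sup_\varphi\cE(\varphi)$, the supremum being over all parametrizations. By Lemma \ref{douglas}, (i) says that each $\cE(\varphi)$ is finite, and (ii) says that $A<\infty$. Lemma \ref{upper} gives $A\lesssim\sup_\Gamma\cP_\nu$ for every $\nu$. Thus (iii) implies (ii), which implies (i).

\step{Condition {\rm(i)} implies {\rm(ii)}.}
We first check that $\Delta<\infty$; compare \cite[Theorem 1.6]{Zhou}. Otherwise, lower semicontinuity gives subarcs $\Gamma_k,\Gamma_k'$, $k\ge1$, with $d>4^k$ on $\Gamma_k\times\Gamma'_k$. There is a non-atomic probability measure of full support that gives mass at least $2^{-k-2}$ to both $\Gamma_k$ and $\Gamma_k'$ for every $k$. A corresponding parametrization satisfies $\cE(\varphi)\ge4^{kp-k-2}$ for all $k$, contrary to (i).

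Now suppose that $\cE(\varphi_k)\ge4^k$ for some parametrizations $\varphi_k$. The measure $\mu=\sum_{k\ge1}2^{-k}\mu_{\varphi_k}$ also comes from a parametrization, so $\int\cP_\mu\,d\mu<\infty$ by (i) and Lemma \ref{lower}. Since $\mu_{\varphi_k}\le2^k\mu$, Lemma \ref{upper} with $\nu=\mu$ gives
\[
4^k\le\cE(\varphi_k)\lesssim(2^k+1)\int\cP_\mu\,d\mu .
\]
This is impossible for large $k$. Hence $A<\infty$.

\step{Condition {\rm(ii)} implies {\rm(iii)}.}
Let $\mu$ be a probability measure with masses $m_1,\dots,m_n$ at cyclically ordered points $\xi_1,\dots,\xi_n$. Then $\mu=\mu_\psi$, where $\psi$ takes the values $\xi_i$ on consecutive arcs of lengths $m_i$. This step map is an almost everywhere limit of parametrizations. By lower semicontinuity and Fatou's lemma, $\cE(\psi)\le A$. The case of two equal masses shows that $\Delta^p\le A$. Lemma \ref{lower} now gives
\begin{equation}\label{atoms}
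\int\cP_\mu\,d\mu\le2A\qquad\text{for every finitely supported probability measure }\mu .
\end{equation}

Fix a finite set $F\subset\Gamma$. We claim that $\cP_\nu\le3A$ on $F$ for some probability measure $\nu$. Let $\mathcal C\subset\mbr^F$ consist of the functions that dominate $\cP_\nu|_F$ for some $\nu$. This set is convex, because $\nu\mapsto\cP_\nu(\xi)$ is convex. It is non-empty, because the uniform measure $\nu_0$ on $F$ has finite potential on $F$. If the claim fails, then $\mathcal C$ is disjoint from the open convex set $\{u:\max_Fu<3A\}$. A separating functional is bounded above on the latter set, so its coefficients are non-negative. After normalization it is a probability measure $\mu$ on $F$ with $\int u\,d\mu\ge3A$ for all $u\in\mathcal C$. For $\nu=(1-\epsilon)\mu+\epsilon\nu_0$, we deduce from \eqref{atoms} that
\[
3A\le\int\cP_\nu\,d\mu\le(1-\epsilon)^{1-p}\,2A,
\]
which is false for small $\epsilon>0$. The claim follows.

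The probability measures on $\Gamma$ form a weak-$*$ compact set. Each ball $B(\xi,t)$ is closed, so $\nu\mapsto\nu(B(\xi,t))$ is upper semicontinuous. By Fatou's lemma, the sets $\{\nu:\cP_\nu(\xi)\le3A\}$, $\xi\in\Gamma$, are closed. By the claim, they have the finite intersection property. Any $\nu$ in their intersection satisfies \eqref{mm}.
\end{proof}

The proof gives the two-sided estimate
\[
\sup_\varphi\,\inf_h\int|Dh|^p\approx\inf_\nu\,\sup_{\xi\in\Gamma}\cP_\nu(\xi).
\]
We also record a sufficient condition, the analogue of Dudley's entropy bound. Taking $X=\Gamma$ in \eqref{est} gives $e(s,2t)\le\min\{1,8sN(t)\}$. By \eqref{layer}, every parametrization satisfies
\begin{equation}\label{entropy}
\cE(\varphi)\lesssim\int_0^\Delta(tN(t))^{p-1}\,dt .
\end{equation}
Note that $\Delta<\infty$ as soon as $N(t)<\infty$ for one $t$. Indeed, $\Gamma$ is connected, so any two members of a finite cover by closed balls are linked by a chain of intersecting members.

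\section{Proofs of Theorem \ref{weak} and Corollary \ref{dim}}\label{s4}

Let $\Lambda$ be $\Gamma$ or a closed subarc of it. Call a finite sequence of positive numbers $a_1,\dots,a_m$ \emph{admissible} for $\Lambda$ if there are non-overlapping subarcs of $\Lambda$ whose endpoints satisfy $d(\xi_j,\eta_j)>a_j$. When $p<2$, we also require the numbers $a_j$ to be equal. By lower semicontinuity, the subarcs can always be shrunk so that they are disjoint and avoid the endpoints of $\Lambda$. Put
\[
V(\Lambda)=\sup\Big(\sum_ja_j\Big)^{p-2}\sum_ja_j^2,
\]
where the supremum is over all admissible sequences.

For $p=2$, the condition $V(\Gamma)<\infty$ is \eqref{quad}. For $p<2$ and $a_j=t$, the expression above is $(mt^{p'})^{p-1}$, and $V(\Gamma)<\infty$ is equivalent to \eqref{cov}. In one direction, we have $t<\Delta$ and, by Lemma \ref{count}, $m\le4N(t/2)$. In the other, $m\ge2$ points with mutual distances greater than $t$ cut $\Gamma$ into $m$ arcs as above, and the balls of radius $t$ about a maximal set of such points cover $\Gamma$.

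\begin{proof}[Proof of Theorem \ref{weak}]
We show that the extension property is equivalent to $V(\Gamma)<\infty$.

\step{Sufficiency.}
It is enough to treat the planar setting. Here constants may also depend on $V(\Gamma)$. Let $h$ be the extension of $\varphi$ from Lemma \ref{ext}, and let $\lambda>0$. Call a dyadic arc $J$ \emph{bad} if $d_\varphi(J)>c\lambda|J|$. If $c>0$ is a small enough absolute constant, then, up to a null set, $\{|Dh|>\lambda\}$ is contained in the union of the sets $C_I$ for which $I$ has a bad child.

If $p<2$, the number of bad arcs of generation $n$ is $\lesssim\min\{2^n,(2^n/\lambda)^{p'}\}$. Since $p'>2$ and $pp'=p+p'$,
\[
|\{|Dh|>\lambda\}|\lesssim\sum_{2^n\le\lambda^p}2^{n(p'-2)}\lambda^{-p'}+\sum_{2^n>\lambda^p}2^{-n}\lesssim\lambda^{-p}.
\]
If $p=2$, we use that $C_I$ increases with $I$, so that only the maximal bad arcs $J$ matter. They do not overlap, and thus
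\[
|\{|Dh|>\lambda\}|\lesssim\sum_J|J|^2\lesssim\lambda^{-2}\sum_Jd_\varphi(J)^2\le\lambda^{-2}V(\Gamma).
\]
In both cases $|Dh|$ is integrable, so $h\in W^{1,1}$.

\step{A lower bound on one arc.}
Let $a_1,\dots,a_m$ be admissible for a subarc $\Lambda$, with disjoint subarcs $\Lambda_j$ in the interior of $\Lambda$. Let $J\subset\mbs$ be a closed arc. Put
\[
\lambda=\frac{3}{|J|}\sum_ja_j,\qquad r_j=\frac{a_j}{\lambda}.
\]
Since $\sum r_j=|J|/3$, we can place disjoint closed arcs $J_j$ of lengths $r_j$ in the interior of $J$, in the same order as the $\Lambda_j$. Choose an order-preserving homeomorphism $\varphi:J\to\Lambda$ with $\varphi(J_j)=\Lambda_j$. We let it map the first and last thirds of $J_j$ so close to the endpoints of $\Lambda_j$ that $d(\varphi(x),\varphi(x'))>a_j$ for $x$ in the first third and $x'$ in the last.

Let $h\in W^{1,1}$ be an extension of any parametrization that agrees with $\varphi$ on $J$. Averaging \eqref{trace} over these $x,x'$ and over $s\in(0,r_j)$ gives $a_jr_j\lesssim\int_{J_j\times(0,r_j)}g$. Let $E$ be the union of the squares $J_j\times(0,r_j)$. Summing over $j$, we obtain
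\[
\lambda|E|=\sum_ja_jr_j\lesssim\int_Eg\lesssim\|Dh\|_{p,\infty}|E|^{1-1/p}.
\]
Consequently,
\begin{equation}\label{onearc}
\|Dh\|_{p,\infty}^p\gtrsim\lambda^p|E|=\lambda^{p-2}\sum_ja_j^2\approx|J|^{2-p}\Big(\sum_ja_j\Big)^{p-2}\sum_ja_j^2 .
\end{equation}

\step{Necessity.}
Suppose that $V(\Gamma)=\infty$. Then $\Gamma$ cannot be cut into finitely many arcs with finite $V$. For in that case $\Delta$ would be finite, and all but boundedly many members of any non-overlapping family would lie inside these arcs, which would give $V(\Gamma)<\infty$. By compactness, there are a point $\xi_*$ and an orientation of $\Gamma$ such that $V(\Lambda)=\infty$ for every arc $\Lambda$ that ends at $\xi_*$.

Admissible families can be shrunk so as to avoid $\xi_*$. We can thus choose inductively consecutive arcs $\Lambda^1,\Lambda^2,\dots$ that converge to $\xi_*$, lie in a proper subarc of $\Gamma$, and satisfy $V(\Lambda^k)>4^k$. Take consecutive arcs $J^k\subset\mbs$ with $|J^k|=2^{-k-1}$. Map $J^k$ onto $\Lambda^k$ as in the previous step, using an admissible sequence that witnesses $V(\Lambda^k)>4^k$. Map the remaining half of $\mbs$ homeomorphically onto the rest of $\Gamma$. By \eqref{onearc}, every $W^{1,1}$-extension of this parametrization satisfies $\|Dh\|^p_{p,\infty}\gtrsim2^k$ for all $k$.
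\end{proof}

\begin{proof}[Proof of Corollary \ref{dim}]
If $\dim_I\Gamma<p'$, choose $q\in(p,2)$ with $\dim_I\Gamma<q'$. Theorem \ref{weak} gives extensions with derivative in weak $L^q$, and hence in $L^p$. If $\dim_I\Gamma>p'$, then \eqref{cov} fails, so some parametrization has no extension in $W^{1,p}$. The last assertion follows because $p'$ ranges over $(2,\infty)$.
\end{proof}

\section{Proof of Theorem \ref{hyp}}\label{s5}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $p=2-\alpha$ and $\delta(z)=\dist(z,\pao)$. In both cases $\kappa$ is integrable near zero. Define
\[
\tau(r)=16\int_0^r\kappa(s)\,ds,\qquad G(r)=\int_{\{z\in\Omega:\,\delta(z)>r\}}\frac{dz}{\delta(z)}.
\]
Then $\int_0^\infty G(r)\,dr=|\Omega|$ and $G(r)\le|\Omega|/r$. Choose $r_0\in(0,1)$ with $\tau(r_0)<\delta(z_0)$. We claim that
\begin{equation}\label{hypcov}
\tau(r)N(\tau(r))\le80\,G(r/2),\qquad0<r\le r_0 .
\end{equation}

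\step{The covering estimate \eqref{hypcov}.}
Put $t=\tau(r)/4$. Fix $\xi\in\pao$ and let $\gamma:[0,\infty)\to\Omega$ be the hyperbolic geodesic from $z_0$ to $\xi$, with unit hyperbolic speed. We use the density $2/(1-|z|^2)$ on $\mbd$, so Koebe's theorem gives $|\gamma'|\le2\,\delta\circ\gamma$. If $\delta(\gamma(\sigma))>s$, then $\sigma\le\kappa(s)$ by hypothesis. Thus the part of $\gamma$ in $\{\delta\le r\}$ has Euclidean length at most
\[
2\int_0^\infty\min\{r,\delta(\gamma(\sigma))\}\,d\sigma\le2\int_0^r\kappa(s)\,ds=\frac t2 .
\]
In particular, $\gamma$ is rectifiable.

The function $u=d_\Omega(\cdot,\xi)$ is $1$-Lipschitz with respect to arc length and satisfies $u\ge\delta$. Along $\gamma$ it takes all values in $(0,t)$. The values in $(0,t)$ that it takes at points $z\in\gamma$ with $\delta(z)>r$ therefore form a set of measure at least $t/2$. By the $5r$-covering lemma, there are such points $z_i$ for which the open intervals with centers $u(z_i)$ and lengths $\delta(z_i)$ are disjoint and $\sum_i\delta(z_i)\ge t/10$.

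Let $D_i$ be the open disk with center $z_i$ and radius $\delta(z_i)/2$. These disks are disjoint, because $u$ maps them into the disjoint intervals. They lie in $\{u<2t\}\cap\{\delta>r/2\}$, and $\int_{D_i}\delta^{-1}\ge\frac\pi6\delta(z_i)$. Hence
\[
\int_{\{d_\Omega(\cdot,\xi)<2t\}\cap\{\delta>r/2\}}\frac{dz}{\delta(z)}\ge\frac t{20}.
\]
For boundary points $\xi$ with mutual inner distances greater than $4t$, these domains of integration are disjoint. There are thus at most $20G(r/2)/t$ such points, and \eqref{hypcov} follows.

\step{The two conclusions.}
By \eqref{hypcov} and H\"older's inequality with exponents $1/(1-\alpha)$ and $1/\alpha$,
\[
\int_0^{\tau(r_0)}(tN(t))^{p-1}\,dt\lesssim\int_0^{r_0}G(r/2)^{1-\alpha}\kappa(r)\,dr
\le(2|\Omega|)^{1-\alpha}\Big(\int_0^1\kappa^{1/\alpha}\Big)^\alpha .
\]
Since $N$ is non-increasing and $\Delta<\infty$, part (a) follows from \eqref{entropy} and Lemma \ref{douglas}.

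In case (b), $\tau(r)$ is a constant multiple of $r^{1-\alpha}$. From \eqref{hypcov} and $G(r/2)\le2|\Omega|/r$ we get $N(t)\le C't^{-1-1/(1-\alpha)}=C't^{-p'}$ for small $t$. Theorem \ref{weak} applies.
\end{proof}

\section{Proof of Theorem \ref{area}}\label{s6}

\begin{proof}[Proof of Theorem \ref{area}]
We carry out Knopp's construction \cite{Knopp} in a bounded part of $\mathbb C\subset\mbs^2$, where spherical and Euclidean lengths are comparable, and verify \eqref{quad}. We use the dyadic arcs with $\theta=0$.

\step{Construction of $\Gamma$.}
Let $T$ be the closed triangle with vertices $-1,1,i$. We call $[-1,1]$ its base and the other two sides its legs, and we use the same words for their images under the affine maps below. For $0\le\epsilon<1$, let $f_\epsilon^-$ and $f_\epsilon^+$ be the affine maps that send $(-1,1,i)$ to $(-1,i,-\epsilon)$ and to $(i,1,\epsilon)$, respectively. The maps $f_0^\pm$ are similarities of ratio $2^{-1/2}$, and $f^\pm_\epsilon(z)=f^\pm_0(z)\pm\epsilon\operatorname{Im}z$. Thus $f_\epsilon^\pm$ is $(2^{-1/2}+\epsilon)$-Lipschitz. It multiplies areas by $(1-\epsilon)/2$.

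For the four arcs $I$ of generation $2$, choose similarities $F_I$ that map $[-1,1]$ onto the consecutive oriented sides of a square and map the rest of $T$ outside the square. If $I$ has generation $n$ and children $I^-,I^+$, in this order, put $F_{I^\pm}=F_I\circ f^\pm_{2^{-n}}$. Let $T_I=F_I(T)$. Since $\prod_n(1+2^{1/2-n})<\infty$,
\begin{equation}\label{diamT}
\diam T_I\lesssim|I|^{1/2}.
\end{equation}
The triangles $T_{I^\pm}$ lie in $T_I$ and meet only at $F_I(i)$. The vertex $F_I(-1)$ belongs only to $T_{I^-}$, and $F_I(1)$ only to $T_{I^+}$. By induction, the triangles of one generation form a closed chain: if $J$ follows $I$, then $T_I\cap T_J$ is the single point $F_I(1)=F_J(-1)$, and the triangles of disjoint arcs are disjoint.

It follows that there is a unique map $\psi:\mbs\to\mathbb C$ with $\psi(I)\subset T_I$ for all $I$, and that it is continuous and injective. It sends the endpoints of $I$ to $F_I(\pm1)$. Let $\Gamma=\psi(\mbs)$. The arc $\psi(I)$ is the decreasing intersection over $k$ of the unions of the triangles $T_J$ with $J\subset I$ of generation $k$. Hence, if $I$ has generation $n$,
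\[
|\psi(I)|=|T_I|\prod_{k\ge n}(1-2^{-k})>0 .
\]
So every subarc of $\Gamma$ has positive area.

\step{The inner distance on $\Gamma$.}
Let $K_n$ be the union of the triangles of generation $n$. Say that a side of $T_I$ \emph{faces} a set $O$ if each point of the side, other than its endpoints, has a neighborhood $W$ with $W\setminus T_I\subset O$. We define inductively a partition of $\mbs^2\setminus K_n$ into two open sets $O_n,O_n^*$ such that, for every triangle of generation $n$, the base faces one of them and both legs face the other.

Let $O_2$ be the open square, and let $O_2^*$ be the rest of $\mbs^2\setminus K_2$. To pass from $n$ to $n+1$, add each wedge $T_I\setminus(T_{I^-}\cup T_{I^+})$ to the set faced by the base of $T_I$. The wedge consists of an open triangle and an open segment of that base, so the new sets are open. Each leg of $T_{I^\pm}$ lies in the base of $T_I$ or borders the wedge, and so it faces the set that received the wedge. The bases of $T_{I^\pm}$ are the legs of $T_I$, and they face the other set. This completes the induction.

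The sets $\bigcup_nO_n$ and $\bigcup_nO_n^*$ are disjoint, open and non-empty, and their union is $\mbs^2\setminus\Gamma$. By the Jordan curve theorem, they are the two complementary components. The points $F_I(\pm1)$ are joined by the base of $T_I$ in the closure of one component, and by the legs of $T_I$ in the closure of the other. By \eqref{diamT},
\[
d_\psi(I)\lesssim|I|^{1/2}.
\]
Let $x\in I=[a,b]$, and follow a nested sequence of dyadic arcs from $I$ down to $x$. Two successive left endpoints either coincide or are the endpoints of a dyadic arc of the finer generation. Summing a geometric series and using lower semicontinuity, we obtain $d(\psi(a),\psi(x))\lesssim|I|^{1/2}$. Any two points $x,x'\in\mbs$ are linked by at most four consecutive dyadic arcs of length comparable to $|x-x'|$. Therefore
\[
d(\psi(x),\psi(x'))^2\lesssim|x-x'|.
\]
This implies \eqref{quad}, and Theorem \ref{weak} gives the first assertion.

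\step{Optimality.}
Suppose that a homeomorphism $h\in W^{1,1}(\mbs^2,\mbs^2)$ satisfies $|\{|Dh|>\lambda\}|=o(\lambda^{-2})$. Then
\[
\epsilon\int_{\mbs^2}|Dh|^{2-\epsilon}=\epsilon(2-\epsilon)\int_0^\infty\lambda^{1-\epsilon}|\{|Dh|>\lambda\}|\,d\lambda\longrightarrow0\qquad\text{as }\epsilon\to0+.
\]
We apply Theorem \ref{KKM} in local coordinates, after a reflection if necessary, and conclude that $|h(\mbs)|=0$.
\end{proof}

\end{document}
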